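\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hv}{\mathcal{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\def\<{\langle}
\def\>{\rangle}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}%
\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{A short proof of the Ricci pinching theorem\\
for submanifolds in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dajczer and Vlachos on compact
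submanifolds of dimension $n\geq4$ with $\Ric\geq(n-2)(c+H^2)$ in a space
form of curvature $c\geq0$. If the submanifold is not a topological
sphere, then it carries a nonzero harmonic form of middle degree. One
integral inequality for that form, used twice, shows that the submanifold
is minimal in a round sphere. The argument is the same for $n=4$ as in
higher dimensions.
\end{abstract}
\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}:
53C20, 53C40, 53C42.}

Let $M^n$ be a closed connected Riemannian manifold, and let $\Q_c^{n+m}$
be the complete simply connected space form of curvature $c\geq0$. We
consider isometric immersions $f\colon M^n\to\Q_c^{n+m}$ for which
\begin{equation}
\Ric_M\geq(n-2)(c+H^2).\tag{$\ast$}
\end{equation}
Here $H$ is the length of the normalized mean curvature vector, and the
Ricci curvature is not normalized.

The simply connected minimal submanifolds of spheres satisfying $(*)$ were
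determined by Ejiri \cite{E}. Xu and Gu \cite{XG} extended his theorem to
parallel mean curvature and conjectured that this hypothesis could be
dropped. With the sphere alternative taken in the topological sense, the
conjecture was settled by Dajczer and Vlachos \cite{DV}. Ge, Tao and Zhou
\cite{GTZ} later obtained the case $n\geq5$ from a more general pinching
theorem. The purpose of this paper is to give a simpler proof of the full
result.

\begin{theorem}[\cite{DV}]\label{main}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq4$, $c\geq0$, satisfy $(*)$
everywhere. If $M^n$ is not homeomorphic to $\Sf^n$, then $c+H^2=1/r^2$
for a constant $r>0$, and $f=j\circ g$, where $j$ is an umbilical
inclusion of a sphere of radius $r$ and $g$ is one of the following:
\begin{itemize}
\item[(i)] The standard embedding of
$\Sf^{n/2}(r/\sqrt2)\times\Sf^{n/2}(r/\sqrt2)$ in $\Sf^{n+1}(r)$, with $n$
even.
\item[(ii)] The standard embedding in $\Sf^7(r)$ of $\CP^2$ with constant
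holomorphic curvature $4/(3r^2)$, with $n=4$.
\end{itemize}
\end{theorem}

\noindent\emph{Remarks}: $(i)$ We allow $j$ to be totally geodesic and do
not require the codimension to be substantial. The value $4r^2/3$ in the
arXiv version of \cite{DV} is a misprint for $4/(3r^2)$.

\noindent $(ii)$ Both examples satisfy $(*)$ with equality. Hence $M^n$ is
a topological sphere as soon as $(*)$ is strict at one point.
\vspace{1ex}

The proofs in \cite{DV} and \cite{GTZ} recover the second fundamental form
from the equality case of the Lawson--Simons inequality. For $n\geq5$ they
go on to study principal normals, and finish with decomposition theorems
or with a classification of Einstein submanifolds. For $n=4$, a separate
argument in \cite{DV} combines the equality case of an estimate from
\cite{OV} with a reduction of codimension and Ejiri's theorem.

We avoid this analysis. The Lawson--Simons inequality is used only below
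the middle degree, where it is strict wherever $c+H^2>0$. The middle
degree is handled by Lemma \ref{key}, which first makes $M^n$ Einstein and
then bounds its first eigenvalue from below. That bound forces equality in
Reilly's inequality \cite{R}, so the submanifold is minimal in a sphere
and Ejiri's theorem applies. The proof is complete at the end of
Section 2. Section 3 shows that the appeal to Ejiri's theorem can be
removed as well.

The two consequences of Lemma \ref{key} are known separately. The first is
the integrated form of the extrinsic Bochner estimate of Savo \cite{Sa},
Cui and Sun \cite{CS}, and Onti and Vlachos \cite{OV}, which is used in
\cite{DV} for $n=4$. The second is the middle degree case of Grosjean's
eigenvalue estimate for manifolds with a parallel form \cite{G}. What
appears to be new is that, together with Reilly's inequality, they dispose
of the mean curvature vector in all dimensions at once. All three are
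proved below in the form needed.

\section{The pinching condition}

It is convenient to work in Euclidean space. If $c>0$, we view
$\Q_c^{n+m}$ as a sphere centered at the origin of $\R^{n+m+1}$. Thus, for
any $c\geq0$, the map $f$ defines an isometric immersion
$F\colon M^n\to\R^N$. Let $\alpha$ be the second fundamental form of $F$,
let $\Hv$ be its normalized mean curvature vector, and set
$$
h=\|\Hv\|=\sqrt{c+H^2},\qquad \phi=\alpha-\<\,,\,\>\Hv .
$$
Our sign convention is $\Delta=\tr\Hess$, so that $\Delta F=n\Hv$. Since
$M^n$ is compact, $h$ does not vanish identically.

For a unit vector $X$ and an orthonormal tangent basis $\{e_k\}$, the
Gauss equation gives
\begin{equation}\label{gauss}
\Ric_M(X)-(n-2)h^2=h^2+(n-2)\<\phi(X,X),\Hv\>-\sum_k\|\phi(X,e_k)\|^2 .
\end{equation}
Condition $(*)$ says that this quantity is nonnegative. Taking the trace,
we get
\begin{equation}\label{trace}
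\|\phi\|^2\leq nh^2,\quad\text{with equality only where}\quad
\Ric_M=(n-2)h^2\<\,,\,\>.
\end{equation}

We use the vanishing theorem of Lawson and Simons \cite{LS} and Xin
\cite{Xi}, in the form given by Elworthy and Rosenberg \cite{ER}.

\begin{theorem}[\cite{ER}, \cite{LS}, \cite{Xi}]\label{ls}
Let $F\colon M^n\to\R^N$ be an isometric immersion of a closed connected
manifold, and let $1\leq p\leq n-1$. Suppose that
$$
\Theta_p=\sum_{i\leq p<j}\big(2\|\alpha(e_i,e_j)\|^2
-\<\alpha(e_i,e_i),\alpha(e_j,e_j)\>\big)\leq0
$$
for all orthonormal tangent bases, and that at some point $\Theta_p<0$ for
all such bases. Then $H_p(M^n;\Z)=0$. If $p=1$, then also $\pi_1(M^n)=0$.
\end{theorem}

As in \cite{XG} and \cite{DV}, we estimate $\Theta_p$ by combining a
partial trace of $(*)$ with its full trace. The combination below also
covers $p=1$, which is treated separately in those papers.

\begin{proposition}\label{low}
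Assume that $n\geq4$ and that $(*)$ holds at $x\in M^n$. If $1\leq p<n/2$,
then $\Theta_p\leq0$ for every orthonormal basis of $T_xM$, and
$\Theta_p<0$ if $h(x)\neq0$.
\end{proposition}

\begin{proof}
Put $q=n-p$, so that $q>p$ and $q\geq3$, and let
$$
\eta=\sum_{i\leq p}\phi(e_i,e_i)=-\sum_{j>p}\phi(e_j,e_j),\qquad
b=\sum_{i\leq p<j}\|\phi(e_i,e_j)\|^2 .
$$
Then
\begin{equation}\label{theta}
\Theta_p=2b-\<p\Hv+\eta,q\Hv-\eta\>
=2b+\|\eta\|^2-pqh^2-(q-p)\<\eta,\Hv\>.
\end{equation}
By the Cauchy--Schwarz inequality, the sum of \eqref{gauss} over
$X=e_1,\dots,e_p$ and the bound \eqref{trace} yield, respectively,
\begin{align}
\frac1p\|\eta\|^2+b&\leq ph^2+(n-2)\<\eta,\Hv\>,\label{A}\\
\frac{n}{pq}\|\eta\|^2+2b&\leq nh^2.\label{B}
\end{align}
Multiply \eqref{A} by $\delta=(q-p)/(n-2)\in(0,1]$ and \eqref{B} by
$\mu=p(q-\delta)/n>0$. The right hand sides add up to
$pqh^2+(q-p)\<\eta,\Hv\>$. Hence \eqref{theta} gives
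$$
\Theta_p\leq-\delta\Big(\frac1p-\frac1q\Big)\|\eta\|^2-(\delta+2\mu-2)b,
$$
where, using $(q-p)^2=n^2-4pq$,
$$
\delta+2\mu-2=\frac{(n-4)(2pq-n)}{n(n-2)}\geq0 .
$$
Thus $\Theta_p<0$ if $\eta\neq0$. If $\eta=0$, then $b\leq ph^2$ by
\eqref{A}, and \eqref{theta} gives $\Theta_p\leq-p(q-2)h^2$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We begin with an intrinsic inequality. Its equality statement is needed
only in Section 3.

\begin{lemma}\label{key}
Let $\omega$ be a harmonic $p$-form on a closed oriented Riemannian
manifold of dimension $n=2p$. Let $u$ be a smooth function and
$S=\Hess u-\frac1n(\Delta u)I$. Then
\begin{equation}\label{int}
\int_M\Big\|\nabla_{\grad u}\,\omega+\frac12(\Delta u)\omega\Big\|^2
\leq\frac n4\int_M\|S\|^2\|\omega\|^2 .
\end{equation}
If equality holds, then $S^2$ is a multiple of $I$ wherever $\omega\neq0$.
\end{lemma}

\begin{proof}
At a given point, take an orthonormal coframe $\{\theta_i\}$ that
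diagonalizes $S$, with eigenvalues $s_i$. Acting as a derivation, $S$
multiplies $\theta_J=\theta_{j_1}\wedge\dots\wedge\theta_{j_p}$ by
$s_J=\sum_{j\in J}s_j$. Denote this action by $\hat S$. Since $\tr S=0$,
we have
$$
s_J=-s_{J^c}=\frac12\Big(\sum_{j\in J}s_j-\sum_{j\notin J}s_j\Big).
$$
Therefore $\hat S$ anticommutes with the Hodge star $\star$. Moreover,
$s_J^2\leq\frac n4\|S\|^2$ by Cauchy--Schwarz, with equality only if all
the $|s_i|$ coincide.

Set $X=\grad u$, $\beta=\nabla_X\omega+\frac12(\Delta u)\omega$ and
$\gamma=\hat S\omega$. On forms, the Lie derivative $\mathcal L_X$ is the
sum of $\nabla_X$ and the derivation induced by $\nabla X=\Hess u$. On
$p$-forms that derivation is $\frac12\Delta u+\hat S$. Hence
$$
\mathcal L_X\omega=\beta+\gamma,\qquad
\mathcal L_X(\star\omega)=\star(\beta-\gamma).
$$
Both forms are exact by Cartan's formula, because $\omega$ and
$\star\omega$ are closed. By Stokes' theorem,
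$$
0=\int_M(\beta+\gamma)\wedge\star(\beta-\gamma)
=\int_M\big(\|\beta\|^2-\|\gamma\|^2\big).
$$
Both assertions now follow from the bound on $s_J$, which gives
$\|\gamma\|^2\leq\frac n4\|S\|^2\|\omega\|^2$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}:}
By Proposition \ref{low} and Theorem \ref{ls}, the manifold $M^n$ is
simply connected, hence orientable, and $H_p(M^n;\Z)=0$ for $1\leq p<n/2$.
Poincar\'e duality and the universal coefficient theorem then give
$$
H_{n-p}(M^n;\Z)\cong\operatorname{Hom}(H_p(M^n;\Z),\Z)
\quad\text{for}\quad1\leq p\leq n/2.
$$
So the homology in degrees $1,\dots,n-1$ vanishes, except possibly for a
free group in degree $n/2$.
\vspace{1ex}

\noindent\emph{Case I}. Suppose that $n$ is odd or that $b_{n/2}(M^n)=0$.
Then $M^n$ is a homotopy sphere by the theorems of Hurewicz and Whitehead.
By Smale \cite{Sm} and Freedman \cite{F}, it is homeomorphic to $\Sf^n$.
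\vspace{1ex}

\noindent\emph{Case II}. Suppose that $n$ is even and $b_{n/2}(M^n)\neq0$.
Let $\omega\neq0$ be a harmonic form of degree $n/2$.

We first apply Lemma \ref{key} to the height functions $u=\<F,a\>$,
$a\in\R^N$. For these,
$$
\grad u=a^\top,\qquad\Delta u=n\<\Hv,a\>,\qquad
\<SX,Y\>=\<\phi(X,Y),a\>.
$$
Sum \eqref{int} over an orthonormal basis of $\R^N$. The integrands are
quadratic forms in $a$, so at each point the sums may be computed in a
basis made of tangent and normal vectors. The result is
\begin{equation}\label{sum}
\int_M\Big(\|\nabla\omega\|^2+\frac{n^2}{4}h^2\|\omega\|^2\Big)
\leq\frac n4\int_M\|\phi\|^2\|\omega\|^2 .
\end{equation}
In view of \eqref{trace}, the form $\omega$ is parallel and
$\|\phi\|^2=nh^2$ everywhere. Hence $\Ric_M=(n-2)h^2\<\,,\,\>$. By Schur's
lemma $h$ is a constant, necessarily positive.

Next we apply Lemma \ref{key} to an arbitrary function $u$. Since $\omega$
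is parallel, \eqref{int} and Bochner's formula
$\int_M(\Delta u)^2=\int_M\big(\|\Hess u\|^2+\Ric_M(\grad u,\grad u)\big)$
give
$$
\int_M(\Delta u)^2\leq n\int_M\|S\|^2
=(n-1)\int_M(\Delta u)^2-n(n-2)h^2\int_M\|\grad u\|^2 .
$$
Thus $\int_M(\Delta u)^2\geq nh^2\int_M\|\grad u\|^2$. In particular, the
first positive eigenvalue of $-\Delta$ satisfies $\lambda_1\geq nh^2$.

Let $z\in\R^N$ be the mean value of $F$, and set $G=F-z$. Then
$nh^2\int_M\|G\|^2\leq\int_M\|dG\|^2=n\operatorname{Vol}(M)$. Using
$\|\Delta G\|=nh$ and integrating by parts, we obtain
$$
\int_M\|\Delta G+nh^2G\|^2=n^2h^2\int_M\big(h^2\|G\|^2-1\big)\leq0 .
$$
Therefore
\begin{equation}\label{radial}
\Hv=-h^2(F-z)\quad\text{and so}\quad\|F-z\|=1/h=r .
\end{equation}

If $c=0$, let $\Sigma$ be the sphere with center $z$ and radius $r$. If
$c>0$, then $\|F\|$ is also constant. Hence $\<F-z,z\>$ is constant, and
it vanishes because its mean value is zero. In this case let
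$\Sigma=\Q_c^{n+m}\cap(z+z^\perp)$, which is again a sphere with center
$z$ and radius $r$. In both cases $\Sigma$ contains $f(M)$, and it is
umbilical in $\Q_c^{n+m}$ or equal to it. By \eqref{radial}, the induced
immersion $g\colon M^n\to\Sigma$ is minimal.

Ejiri's theorem \cite{E} states that a compact simply connected minimal
submanifold of a sphere of radius $r$, with $n\geq4$ and
$\Ric_M\geq(n-2)/r^2$, is either totally geodesic or is, inside a totally
geodesic subsphere, one of the embeddings in $(i)$ and $(ii)$. The first
alternative is excluded by $b_{n/2}(M^n)\neq0$.\qed

\section{The minimal case}

Here we finish Case II without Ejiri's theorem. Like his proof, the
argument rests on Simons' identity, but the equality case of Lemma
\ref{key} makes all the terms explicit. Rescale so that $r=1$. The second
fundamental form of $g\colon M^n\to\Sigma$ is then $\phi$, and
$\|\phi\|^2=n$.

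Since \eqref{sum} is an equality, so is \eqref{int} for every height
function. Taking for $a$ a normal vector $\xi$ of $g$ at a point $x$, we
see that the shape operator $A_\xi$ satisfies
$A_\xi^2=\frac1n\|A_\xi\|^2I$. Polarize this identity, and choose an
orthonormal normal basis $\{\xi_s\}$ at $x$ that diagonalizes the form
$\tr(A_\xi A_\zeta)$. The nonzero shape operators $A_s=A_{\xi_s}$ are then
$$
A_s=\kappa_sP_s,\quad1\leq s\leq k,\qquad\kappa_s>0,\qquad
\sum_s\kappa_s^2=1,
$$
where the $P_s$ are traceless symmetric involutions that anticommute
pairwise. Simons' identity for minimal submanifolds of the unit sphere
(see \cite{CCK}) is
$$
\frac12\Delta\|\phi\|^2=\|\nabla\phi\|^2+n\|\phi\|^2
-\sum_{s,t}\big(\|[A_s,A_t]\|^2+(\tr A_sA_t)^2\big).
$$
We have $n\|\phi\|^2=n^2(\sum_s\kappa_s^2)^2$, $\tr A_s^2=n\kappa_s^2$,
and $\|[A_s,A_t]\|^2=4n\kappa_s^2\kappa_t^2$ for $s\neq t$. So the
identity becomes
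$$
0=\|\nabla\phi\|^2+n(n-4)\sum_{s\neq t}\kappa_s^2\kappa_t^2 .
$$
Hence $\phi$ is parallel, and $k=1$ unless $n=4$.

Suppose that $k\geq2$. Given $s\neq t$, take a unit vector $X$ with
$P_sX=X$ and put $Y=P_tX$. The anticommutation relations give $P_sY=-Y$,
$\phi(X,X)=-\phi(Y,Y)=\kappa_s\xi_s$ and $\phi(X,Y)=\kappa_t\xi_t$. Since
$\phi$ is parallel,
$$
R^\perp(X,Y)\phi(X,X)=2\phi(R(X,Y)X,X).
$$
By the Ricci and Gauss equations, the $\xi_t$-component of this equation
reads $-2\kappa_s^2\kappa_t=-2\kappa_t(1-\kappa_s^2-\kappa_t^2)$. Thus
$2\kappa_s^2+\kappa_t^2=1$ for all $s\neq t$, which forces
$\kappa_s^2=1/3$ and $k=3$. If $X$ is a unit vector with $P_1X=X$, then
$X,P_2X,P_3X,P_2P_3X$ is an orthonormal basis of $T_xM$. In this basis the
matrices of the $P_s$ are determined by the relations above. Consequently,
up to linear isometries, there is at most one possibility for $\phi(x)$ if
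$n>4$, and there are at most two if $n=4$.

Finally, $\phi(x)$ determines $g(M)$ up to congruence, by a standard
argument (cf.\ \cite{St}). Along a geodesic issuing from $x$, the position
vector together with parallel tangent and normal frames solves a linear
system of differential equations. Since $\phi$ is parallel, the
coefficients are constants determined by $\phi(x)$ and the initial
velocity. Hence $g\circ\exp_x$ is determined by $g(x)$, $dg(x)$ and
$\phi(x)$.

The embeddings in $(i)$ and $(ii)$ are minimal and have $\Ric=n-2$ and
$b_{n/2}\neq0$, so the preceding discussion applies to them. For $n=4$
they are not congruent. They therefore realize all the possibilities for
$\phi(x)$, and $g(M)$ is congruent to the image of one of them. As a local
isometry from a compact manifold onto this simply connected image, $g$ is
an isometry. This is the required conclusion.

\end{document}
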